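# Anisotropic weighted regularity on polyhedral domains of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the regularity theorem of Ammann and Nistor for polyhedra, every derivative is weighted by the distance to the edges. We show that a derivative in direction $v$ needs only the distance to the singular faces that are *not parallel to* $v$. The resulting shift theorem holds in every dimension, for systems with variable coefficients, mixed boundary conditions and interfaces. It loses no derivative, and its constants have analytic growth when the coefficients are analytic. The same method proves anisotropic weighted analytic regularity for the stationary Navier–Stokes equations and for Maxwell's equations in three-dimensional polyhedra.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a polyhedron and $\vartheta$ the distance to its edges. Put $\mathcal K^m_a=\{u:\vartheta^{|\alpha|-a}\partial^\alpha u\in L^2,\ |\alpha|\le m\}$. For a strongly elliptic system $P$ and $u\in\mathcal K^1_{a+1}$, Ammann and Nistor [AN] proved
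$$\|u\|_{\mathcal K^{m+1}_{a+1}}\le C_m\big(\|Pu\|_{\mathcal K^{m-1}_{a-1}}+\|u\|_{\mathcal K^0_{a+1}}+\|u|_{\partial\Omega}\|_{\mathcal K^{m+1/2}_{a+1/2}}\big).\tag{1.1}$$
This estimate is *isotropic*: it does not see the extra smoothness of $u$ along edges. It also gives no control of $C_m$.

**Previous results.**

- Isotropic estimates are known in all dimensions [AIN], including mixed and interface problems [BMNZ].
- Anisotropic estimates of finite order are known in dimension three, without control of the constants. They are due to Buffa, Costabel and Dauge [BCD] for the Laplace and Maxwell operators, and to Băcuţă, Nistor and Zikatanov [BNZ] for the Poisson problem. See [BMN] for extensions.
- The strongest result I know is that of Costabel, Dauge and Nicaise [CDN, Theorem 6.8 and Corollary 7.9]. They prove an anisotropic shift theorem and regularity in Guo's weighted analytic classes. They treat three-dimensional polyhedra and homogeneous systems with constant coefficients, under an a priori estimate along the edges. Weighted analytic regularity for the fractional Laplacian in three dimensions is proved in [FMMS].
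- For the Navier–Stokes equations, weighted analytic regularity is known in plane polygons [MS, HMS], and [MS] raises the three-dimensional problem. Results of finite order in polyhedra are in [MR].

**What is new.** Theorems 1 and 2 contain (1.1) for bounded polyhedra. To my knowledge, the following statements are new.

1. The anisotropic shift theorem and anisotropic analytic regularity hold on polyhedral domains of **every dimension**.
2. The analytic estimates hold for **variable, piecewise analytic coefficients** with lower-order terms. This is new already in dimension three. The shift theorem that gives them **loses no derivative**.
3. Anisotropic analytic regularity holds in Lipschitz polyhedra of $\mathbb R^3$ for **every weak solution of the stationary Navier–Stokes equations**, with no smallness assumption, and for **Maxwell's equations** in piecewise analytic media (Theorem 3).

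We consider variational boundary conditions only, whereas [CDN] also allows more general ones.

**Method.** We deform $\Omega$ by Lipschitz maps that preserve every face, and differentiate the solution with respect to the deformation. Obtaining regularity from a parameter is the trick of Angenent [An], localized in [EPS]. Complex Lipschitz distortions occur in Hunziker [Hu], and analytic dependence on domain maps is known as shape holomorphy [CSZ, JSZ]. The point here is that finitely many explicit Lipschitz fields produce exactly the anisotropic weights.

## 2. Statements

### Faces and norms

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be bounded and open. We assume that $\overline\Omega$ is partitioned into finitely many *faces* with the following properties.

- Each face $F$ is open in its affine hull, $\overline F$ is a finite union of convex polytopes, and $\overline F\setminus F$ is a union of faces of lower dimension.
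- $\Omega$ is a union of faces. Each face of dimension $\le d-2$ lies in the closure of a face of dimension $d-1$.

Faces of dimension $d$ are *cells*, and faces of dimension $d-1$ are *facets*. The remaining faces form the singular set $\Sigma$. Faces need not be convex, and cracks and interior facets are allowed. For the bounded polyhedra of [AN], $\Sigma$ is the union of the closed edges.

A *subcomplex* is a closed union of faces. Put $\delta_K=\min(1,\operatorname{dist}(\cdot,K))$, with $\delta_\emptyset=1$. Fix possibly empty subcomplexes $Z\subset\Lambda\subset\Sigma$, and set
$$\vartheta=\delta_\Sigma\ \le\ \lambda=\delta_\Lambda\ \le\ \mu=\delta_Z .$$
For a unit vector $v$ define
$$\rho_v=\min\big(\{\mu\}\cup\{\delta_F:\ \dim F\le d-2,\ v\nparallel F\}\big).$$
No unit vector is parallel to a vertex. We have $\vartheta\le\rho_v\le\mu$. With derivatives taken inside the cells, put
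$$|h|_k=\frac1{k!}\sup_{|v_i|=1}\rho_{v_1}\cdots\rho_{v_k}\,|\partial_{v_1}\cdots\partial_{v_k}h|,\qquad
\|h\|_{m,\omega}=\sum_{k=0}^m\big\|\omega\,|h|_k\big\|_{L^2(\Omega)} .$$
Pointwise,
$$|gh|_k\le\sum_{j\le k}|g|_j|h|_{k-j},\qquad \vartheta\,|\partial_ih|_k\le(k+1)|h|_{k+1}.\tag{2.1}$$

If $Z=\Sigma$, then $\rho_v=\vartheta$ and the norms are isotropic. If $Z$ consists of vertices or is empty, they are fully anisotropic. In that case, for $d=3$ and near an edge, a derivative along the edge carries the distance to the vertices, and a transversal derivative carries the distance to the edge. These are the weights of [CDN]. On the cube $(0,1)^d$ near $0$, the derivative $\partial_i$ carries a weight comparable to $x_i+\min_{j\ne i}x_j$, whereas $\vartheta$ is comparable to the second smallest coordinate.

A *$\Lambda$-weight* $\omega$ is a finite product of real powers of functions $\delta_K$, where $K\subset\Lambda$ are subcomplexes. It satisfies $|\nabla\omega|\le C\omega/\lambda$. We define $Z$-weights in the same way.

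### The boundary value problem

Let $D\subset\partial\Omega$ be a subcomplex. Let $V$ be the closure in $H^1(\Omega;\mathbb C^N)$ of the functions vanishing near $D$. Consider
$$\mathfrak a(u,\phi)=\int_\Omega\big\langle A(x)(\nabla u,u),(\nabla\phi,\phi)\big\rangle\,dx .$$
The matrix $A$ is smooth in each cell, with $\sup|A|_k<\infty$ for every $k$. We assume Gårding's inequality
$$\operatorname{Re}\mathfrak a(u,u)\ge c\|u\|_{H^1}^2-C\|u\|_{L^2}^2\qquad(u\in V).\tag{2.2}$$
It holds, for example, for the Dirichlet problem for strongly elliptic systems with coefficients smooth on $\overline\Omega$. It also holds for real uniformly elliptic scalar operators with any $D$.

For a $\Lambda$-weight $\omega$ put
$$E_\omega=\{u:\ \omega u\in V,\ \omega u/\lambda\in L^2\},\qquad \|u\|_{E_\omega}^2=\int_\Omega\omega^2\big(|\nabla u|^2+\lambda^{-2}|u|^2\big).$$
This is a Hilbert space. Cutting off where $\lambda$ is small shows that the space $V_c$ of elements of $V$ vanishing near $\Lambda$ is dense in it. The form $\mathfrak a$ defines a bounded operator $P:E_\omega\to E_{1/\omega}^*$ into the antidual. We study
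$$\mathfrak a(u,\phi)=\int_\Omega\langle G,\nabla\phi\rangle+\langle f+g,\phi\rangle\qquad(\phi\in V_c).\tag{2.3}$$
This is a system with right side $f+g-\operatorname{div}G$. It has Dirichlet conditions on $D$, and natural boundary or transmission conditions on the other facets.

Call $\omega$ *admissible* if there are $\epsilon\in(0,\frac14]$ and $C_0$ such that
$$\|w\|_{E_\omega}\le C_0\|Pw\|_{E_{1/\omega}^*}\tag{2.4}$$
whenever $w\in E_\omega$ vanishes outside a ball $B(x_0,\epsilon\mu(x_0))$ with $x_0\in\overline\Omega\setminus Z$.

**Theorem 1.** *Let $\omega$ be admissible, let $m\ge1$, and suppose $|A|_k\le M^{k+1}$ for $k\le m$. Every solution $u\in E_\omega$ of (2.3) satisfies*
$$\|\nabla u\|_{m,\omega}+\|u\|_{m,\omega/\lambda}\le C^m\Big(\|G\|_{m,\omega}+\|f\|_{m-1,\mu\omega}+\|g\|_{m,\lambda\omega}+\|u\|_{E_\omega}\Big).\tag{2.5}$$
*The constant $C$ depends only on the geometry, $N$, $\omega$, $M$ and the constants in (2.2) and (2.4).*

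If $A$ is analytic up to the boundary in each cell, then $M$, and hence $C$, is independent of $m$. Since the norms contain the factors $1/k!$, (2.5) is then an analytic estimate.

**Theorem 2.** *The weight $\omega$ is admissible in each of the following cases.*

*(a) $\Lambda=Z$, and $\omega$ is any $Z$-weight.*

*(b) Hardy's inequality $\|w/\lambda\|_{L^2}\le C\|w\|_{H^1}$ holds on $V$, and $\omega=\omega_0\lambda^{-a}$ with $\omega_0$ any $Z$-weight and $|a|<\eta$. Here $\eta>0$ does not depend on $\omega_0$.*

*(c) $P:E_\omega\to E_{1/\omega}^*$ has finite-dimensional kernel and closed range.*

*In cases (a) and (b), moreover,*
$$\|u\|_{E_\omega}\le C\big(\|Pu\|_{E_{1/\omega}^*}+\|\omega u/\mu\|_{L^2}\big)\qquad(u\in E_\omega),\tag{2.6}$$
*so the last term of (2.5) may be replaced by $\|\omega u/\mu\|_{L^2}$.*

Three unconditional special cases are the following.

- Take $Z=\Lambda=\Sigma$ and $\omega=\vartheta^{-a}$, with any $a\in\mathbb R$. Then (2.5) and (2.6) give (1.1), once the boundary values are removed by the trace theorem of [AN].
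- Take $Z=\Lambda=\emptyset$ and $\omega=1$. Then every $H^1$ solution satisfies the fully anisotropic estimate. For $G=g=0$ it reads $\|\nabla u\|_{m,1}\le C^m(\|f\|_{m-1,1}+\|u\|_{L^2})$.
- Suppose $\Sigma\subset D=\partial\Omega=\partial\overline\Omega$. Then $|B(x,r)\setminus\Omega|\ge cr^d$ for $x\in\partial\Omega$, which implies $\|w/\operatorname{dist}(\cdot,\partial\Omega)\|_{L^2}\le C\|\nabla w\|_{L^2}$ on $H^1_0$ [Le]. Take $\Lambda=\Sigma$ and let $Z$ be the set of vertices. The fully anisotropic estimate then holds with $\omega=\mu^b\vartheta^{-a}$ for all $b\in\mathbb R$ and $|a|<\eta$.

Section 9 shows that the anisotropic estimate needs some restriction on $a$.

There is no loss in (2.5). If its left side is finite, then $u$ solves (2.3) with $f=0$ and $(G,g)=A(\nabla u,u)$, and for these data the right side is finite. Dirichlet data $u_0$ are handled by applying the theorem to $u-u_0$, with $(G,g)$ replaced by $(G,g)-A(\nabla u_0,u_0)$.

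For the last theorem take $Z=\Lambda=\emptyset$. Call $h$ *regular* if it is smooth in the cells and $\sup|h|_k\le M^{k+1}$ for some $M$ and all $k$. Functions analytic up to the boundary in each cell are regular.

**Theorem 3.** *Let $W$ be one of the following.*

*(A) $W=(\nabla u,u)$, where $u\in V$ solves (2.3) with regular $A,G,f,g$, in any dimension.*

*(B) $W=(u,\nabla u,p)$, where $\Omega\subset\mathbb R^3$ is connected and Lipschitz, $f$ is regular, and $(u,p)\in H^1_0(\Omega)^3\times L^2(\Omega)$ is any real weak solution of*
$$-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad\operatorname{div}u=0 .$$

*(C) $W=(\mathbf E,\mathbf H)\in H_0(\operatorname{curl})\times H(\operatorname{curl})$, where $\Omega\subset\mathbb R^3$ is Lipschitz and*
$$\operatorname{curl}\mathbf E=i\kappa\gamma_2\mathbf H,\qquad \operatorname{curl}\mathbf H=-i\kappa\gamma_1\mathbf E+\mathbf J .$$
*Here $\kappa\ne0$ is real, $\mathbf J$ is regular, and $\gamma_1,\gamma_2$ are regular, real symmetric, uniformly positive definite matrices.*

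*Then there is $C$ such that*
$$\|W\|_{m,\vartheta^{-a}}\le C^{m+1}\qquad\text{for all }m\ge0 .$$
*This holds for $a=0$. It also holds for every $a\in(0,1)$ such that $\vartheta^{-b}W\in L^2$ for some $b>a$.*

In the proofs, $C$ and $c$ denote positive constants independent of the point, the ball and the order of differentiation under consideration.

## 3. Two geometric lemmas

We need a variant of $\rho_v$ that also takes the facets into account:
$$\sigma_v=\min\big(\{\mu\}\cup\{\delta_F:\ F\text{ any face},\ v\nparallel F\}\big)\le\rho_v .$$
It is 1-Lipschitz on $\mathbb R^d$. Define $|h|^\sigma_k$ like $|h|_k$, with $\sigma$ in place of $\rho$.

**Lemma 3.1.** *There is a finite set $\mathcal V$ of unit vectors such that, for every $x$ and every unit vector $v$,*
$$\sigma_v(x)v=\sum_{e\in\mathcal V}c_e\,\sigma_e(x)e\qquad\text{with}\qquad\sum_e|c_e|\le C .$$

*Proof.* Form a finite list of vectors, independent of $x$. It consists of a basis of the normal space of each face $F$, and the standard basis of $\mathbb R^d$. Label the former vectors by $\delta_F(x)$ and the latter by $\mu(x)$. Then $\sigma_v(x)$ is the least label of a listed vector not orthogonal to $v$.

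Run through the list in order of increasing labels, keeping a vector if it is not in the span of its predecessors. This gives a basis $n_1,\dots,n_d$ with labels $l_1\le\dots\le l_d$. Let $n_1^*,\dots,n_d^*$ be the dual basis, and put $e_j=n_j^*/|n_j^*|$.

A listed vector with label less than $l_j$ lies in the span of $n_1,\dots,n_{j-1}$, so it is orthogonal to $e_j$. Hence $\sigma_{e_j}(x)=l_j$. Now $v=\sum_j(n_j\cdot v)n_j^*$, and $n_j\cdot v\neq0$ implies $\sigma_v(x)\le l_j=\sigma_{e_j}(x)$. Only finitely many bases can occur, so we may take for $\mathcal V$ the set of all the resulting $e_j$. ∎

**Lemma 3.2.** *Let $x$ lie in a cell, and let $\Gamma$ be a facet minimizing $\delta_\Gamma(x)$. Then, at $x$:*

*(i) $\rho_v\le C\sigma_v$ if $v\parallel\Gamma$;*

*(ii) $\rho_v\le C\vartheta$ if $v\nparallel\Gamma$;*

*(iii) $\vartheta\le C\delta_{\Gamma'}$ for every facet $\Gamma'\ne\Gamma$.*

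*Proof.* For subcomplexes $K,L$ we have
$$\delta_{K\cap L}\le C(\delta_K+\delta_L).\tag{3.1}$$
Indeed, for two intersecting convex polytopes this follows from Hoffman's bound [Ho]: the distance to a nonempty convex polyhedron is at most a constant times the largest violation of its defining inequalities. Two disjoint polytopes are at positive distance, so it holds for them too. In general, apply this to the convex pieces of $K$ and $L$ nearest to the point.

Let $\Gamma'\ne\Gamma$ and $K=\overline\Gamma\cap\overline{\Gamma'}\subset\Sigma$. By (3.1), $\vartheta\le\delta_K\le C\delta_{\Gamma'}$ at $x$, which is (iii). If $v\nparallel\Gamma'$, then no face in $K$ is parallel to $v$, so $\rho_v\le\delta_K\le C\delta_{\Gamma'}$. This proves (i).

If $v\nparallel\Gamma$, then $\rho_v\le\delta_{\overline\Gamma\cap\Sigma}\le C(\delta_\Gamma+\vartheta)$. Since $\Sigma$ is covered by the closed facets, $\delta_\Gamma(x)\le\vartheta(x)$. This proves (ii). ∎

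## 4. Deformations that preserve the faces

Fix a ball $B=B(x_0,\epsilon\mu(x_0))$ with $x_0\notin Z$ and $\epsilon\le\frac14$. Let $B'$ be the concentric ball of half the radius. Norms over a ball are taken over its intersection with $\Omega$. For $e\in\mathcal V$ put
$$\tau_e=\min\big(\sigma_e,\operatorname{dist}(\cdot,\mathbb R^d\setminus B)\big).$$
This function is 1-Lipschitz, and $\tau_e\ge\frac\epsilon4\sigma_e$ on $B'$. For $s\in\mathbb R^{\mathcal V}$ with $|s|:=\sum|s_e|<\frac12$, define
$$\Phi_s(x)=x+\sum_{e\in\mathcal V}s_e\tau_e(x)\,e .$$

**Lemma 4.1.** *The map $\Phi_s$ is a bi-Lipschitz homeomorphism of $\mathbb R^d$. It is the identity outside $B$ and maps every face onto itself.*

*Proof.* The first claim holds because $\Phi_s-\mathrm{id}$ has Lipschitz constant below $\frac12$. The second is clear.

For the third, use induction on $\dim F$. If $e\nparallel F$, then $\tau_e=0$ on $\overline F$. Thus $\Phi_s(x)-x$ lies in the direction space of $F$ for $x\in\overline F$, and in particular the vertices are fixed.

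Let $L$ be the affine hull of $F$, and $\pi$ the orthogonal projection onto its direction space. The maps $\Psi_t=\mathrm{id}+t\pi(\Phi_s-\mathrm{id})$, $0\le t\le1$, form an isotopy of $L$, and $\Psi_t=\Phi_{ts}$ on $\overline F$. By induction they map $\overline F\setminus F$ onto itself. They therefore map each component of $L\setminus(\overline F\setminus F)$ onto itself, and $F$ is a union of such components. ∎

Consequently $\frac12\delta_F\le\delta_F\circ\Phi_s\le2\delta_F$ for every face. Composition with $\Phi_s^{\pm1}$ preserves $V_c$, and is uniformly bounded on $E_\omega$ and on $L^2_\omega=\{h:\omega h\in L^2\}$. On $L^2_\omega$ it is strongly continuous in $s$, because continuous functions compactly supported in the cells are dense.

**Lemma 4.2.** *If $h$ is locally $H^m$ in the cells, then for $k\le m$, in $L^2_{\rm loc}$ of the cells,*
$$\partial_{s_{e_1}}\cdots\partial_{s_{e_k}}(h\circ\Phi_s)=\tau_{e_1}\cdots\tau_{e_k}\,(\partial_{e_1}\cdots\partial_{e_k}h)\circ\Phi_s .\tag{4.1}$$
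*If $\|h\|_{m,\omega}<\infty$, then $s\mapsto h\circ\Phi_s$ is $C^m$ with values in $L^2_\omega$. If $\sup|h|_k<\infty$ for all $k$, it is $C^\infty$ with values in $L^\infty$, and its $k$-th partial derivatives are bounded by $2^kk!\sup|h|_k$.*

*Proof.* Since $\Phi_s$ is affine in $s$, (4.1) holds for smooth $h$. The general case follows by local approximation. The right side of (4.1) equals
$$\prod_i\frac{\tau_{e_i}}{\rho_{e_i}\circ\Phi_s}\cdot\big(\rho_{e_1}\cdots\rho_{e_k}\partial_{e_1}\cdots\partial_{e_k}h\big)\circ\Phi_s .$$
The first factor is at most $2^k$ and is pointwise continuous in $s$. If $\|h\|_{m,\omega}<\infty$, the product is therefore continuous in $s$ with values in $L^2_\omega$. The integrated form of (4.1) then holds in $L^2_\omega$, which gives the $C^m$ claim. The last claim follows from the same bound and Taylor's formula. ∎

For a $C^k$ family $h_s$ in a Banach space, write
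$$[h_s]_k=\frac1{k!}\max_{e_i\in\mathcal V}\big\|\partial_{s_{e_1}}\cdots\partial_{s_{e_k}}h_s|_{s=0}\big\|.$$
Leibniz' rule gives $[g_sh_s]_k\le\sum_j[g_s]_j[h_s]_{k-j}$.

Suppose that $h$ is locally $H^k$ in the cells and that $s\mapsto h\circ\Phi_s$ is $C^k$ near $0$ with values in $L^2_\omega(B)$. Lemma 3.1, the bound $\tau_e\ge\frac\epsilon4\sigma_e$ on $B'$, and (4.1) give
$$\big\|\omega|h|^\sigma_k\big\|_{L^2(B')}\le C^k\,[h\circ\Phi_s]_k .\tag{4.2}$$
Here $C^k$ absorbs the number $|\mathcal V|^k$ of choices of $e_1,\dots,e_k$. The same inequality holds with $L^6$ in place of $L^2$.

Finally, put $Q_s=(D\Phi_s)^{-T}$ and $j_s=\det D\Phi_s$, so that $(\nabla h)\circ\Phi_s=Q_s\nabla(h\circ\Phi_s)$. Since $D\Phi_s=I+\sum s_e\,e\otimes\nabla\tau_e$, both extend to bounded holomorphic $L^\infty$-valued functions on $\{s\in\mathbb C^{\mathcal V}:|s|<\frac12\}$. Hence
$$[Q_s]_k+[j_s]_k\le C^{k+1}.\tag{4.3}$$

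## 5. Normal derivatives

The deformations control $|\cdot|_k^\sigma$. We pass to $|\cdot|_k$ by using the equation, one point at a time.

Fix $x$ in a cell and choose $\Gamma$ as in Lemma 3.2. Let $t_1,\dots,t_{d-1},n$ be an orthonormal basis with $n\perp\Gamma$. Put
$$\theta=\vartheta(x),\qquad\mathcal T=\{rv:\ v\parallel\Gamma,\ |v|=1,\ 0\le r\le\rho_v(x)\}.$$
The number $\theta$ is treated as a constant. Note that $\theta t_i\in\mathcal T$. Lemma 3.2(ii) gives the following fact.

$(*)$ *Each vector $\rho_v(x)v$ either lies in $\mathcal T$ or is a linear combination of $\theta t_1,\dots,\theta t_{d-1},\theta n$ with coefficients bounded by $C$.*

**Lemma 5.1.** *Let $m\ge1$ and $K\ge1$. Suppose that the identity*
$$\theta\partial_nW=\sum_{i=1}^{d-1}M_i\,\theta\partial_{t_i}W+M_0W+R\tag{5.1}$$
*and its derivatives of order less than $m$, expanded by Leibniz' rule, hold at $x$. Suppose also that $|M_i|_k(x)\le K^{k+1}$ for $0\le i<d$ and $k<m$. Then at $x$, with $C$ depending on $K$,*
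$$\sum_{k\le m}|W|_k\le C^m\Big(\sum_{k\le m}|W|^\sigma_k+\sum_{k<m}|R|_k\Big).$$

*Proof.* Let $T^q_k$ be the supremum of $|\partial_{\xi_1}\cdots\partial_{\xi_k}W(x)|/k!$ over all $\xi_i\in\mathcal T\cup\{\theta n\}$, at most $q$ of which equal $\theta n$. By Lemma 3.2(i) and $(*)$,
$$T_k^0\le C^k|W|_k^\sigma,\qquad |W|_k\le C^kT^m_k\qquad(k\le m).$$
Apply $k-1$ such derivatives, at most $q$ of them normal, to (5.1). For $1\le k\le m$ this gives
$$T_k^{q+1}\le T_k^q+\sum_{j=0}^{k-1}K^{j+1}\big((d-1)T^q_{k-j}+T^q_{k-1-j}\big)+|R|_{k-1}.$$
Therefore $S_q=\sum_{k\le m}(2K)^{-k}T^q_k$ satisfies
$$S_{q+1}\le(1+2dK)S_q+\sum_{k<m}|R|_k .$$
Iterating $m$ times proves the lemma. ∎

## 6. Proof of Theorem 1

Assume that the right side of (2.5) is finite. Testing (2.2) with localized plane waves gives the Legendre–Hadamard condition, with constant $c$, in each cell. By interior elliptic regularity, $u$ is locally $H^{m+1}$ in the cells.

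Fix a ball $B$ as in (2.4) and use the deformation of Section 4. Let $\mathcal D_B$ be the sum of the three data norms in (2.5), with the integrals restricted to $B$.

**Step 1: the transported equation.** Put $u_s=u\circ\Phi_s$. Test (2.3) with $\phi\circ\Phi_s^{-1}$ and change variables. The result is $P_su_s=\ell_s$ in $E_{1/\omega}^*$, where
$$(P_sw)(\phi)=\int j_s\big\langle(A\circ\Phi_s)(Q_s\nabla w,w),(Q_s\nabla\phi,\phi)\big\rangle,$$
$$\ell_s(\phi)=\int j_s\Big(\langle G\circ\Phi_s,Q_s\nabla\phi\rangle+\langle(f+g)\circ\Phi_s,\phi\rangle\Big).$$
By Lemma 4.2 and (4.3), $P_s$ is smooth in operator norm, and $[P_s]_k\le C^k$ for $1\le k\le m$. Its derivatives of positive order involve only integrals over $B$.

For the same reasons, the terms of $\ell_s$ containing $G$ and $g$ are $C^m$.

The term containing $f$ is $\ell_s^f(\phi)=\int\langle f,\phi\circ\Phi_s^{-1}\rangle$. It is continuous in $s$ with values in $E_{1/\omega}^*$, since $\lambda\le\mu$. For $\phi\in V_c$, apply the chain rule to the bi-Lipschitz map $(s,x)\mapsto(s,\Phi_s(x))$. In the sense of distributions in $s$, it gives
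$$\partial_{s_e}\ell^f_s(\phi)=-\int j_s\,\tau_e\,\langle f\circ\Phi_s,\ e\cdot Q_s\nabla\phi\rangle .$$
Since $\tau_e\le\mu$, Lemma 4.2 with the weight $\mu\omega$ shows that the right side is $C^{m-1}$ with values in $E_{1/\omega}^*$. Hence $\ell_s$ is $C^m$, and
$$[\ell_s]_k\le C^k\mathcal D_B\qquad(1\le k\le m).$$

**Step 2: differentiating the solution.** Let $X_B$ be the closed subspace of elements of $E_\omega$ that vanish outside $B$. Then $u_s-u\in X_B$.

By (2.4), and because the spaces are Hilbert spaces, $P|_{X_B}$ has a bounded left inverse $L:E_{1/\omega}^*\to X_B$. For small $s$ the operator $LP_s$ is invertible on $X_B$, and
$$u_s-u=(LP_s|_{X_B})^{-1}L(\ell_s-P_su).$$
So $u_s$ is $C^m$ near $s=0$ with values in $E_\omega$, and its derivatives lie in $X_B$.

Put $y_k=[u_s]_k$ for $k\ge1$, and let $y_0$ be the $E_\omega$ norm of $u$ over $B$. Differentiate $P_su_s=\ell_s$ at $0$ and apply (2.4):
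$$y_k\le C_0\Big(C^k\mathcal D_B+\sum_{j=1}^kC^jy_{k-j}\Big).$$
By induction, $y_k\le C_1^k(\mathcal D_B+y_0)$ for a sufficiently large $C_1$.

Since $(\nabla u)\circ\Phi_s=Q_s\nabla u_s$, (4.2) and (4.3) give, for $k\le m$,
$$\Big\|\omega\big(|\nabla u|^\sigma_k+\lambda^{-1}|u|_k^\sigma\big)\Big\|_{L^2(B')}\le C^{k+1}(\mathcal D_B+y_0).\tag{6.1}$$

**Step 3: summation.** Choose a maximal family of points $x_i\in\overline\Omega\setminus Z$ for which the balls $B(x_i,\epsilon\mu(x_i)/10)$ are disjoint. Because $\mu$ is 1-Lipschitz, the corresponding balls $B_i'$ cover $\overline\Omega\setminus Z$, and the balls $B_i$ have bounded overlap. Square (6.1) and sum over $i$. This proves (2.5) with $|\cdot|^\sigma_k$ in place of $|\cdot|_k$ on the left side.

**Step 4: normal derivatives.** In each cell the equation has the form
$$-\sum A^{ij}\partial_i\partial_ju+\sum b_j\partial_ju+b_0u=f+g-\operatorname{div}G,$$
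where the $b_j$ are linear in the entries of $A$ and $\nabla A$. This equation and its derivatives of order less than $m$ hold at almost every point. Fix such a point $x$, use the notation of Section 5, and put
$$W=\big(\nabla u,\ u/\lambda(x)\big),$$
with $\lambda(x)$ treated as a constant.

The matrix $A^{nn}=\sum A^{ij}n_in_j$ has inverse bounded by $1/c$. Differentiating $A^{nn}(A^{nn})^{-1}=I$ gives $|(A^{nn})^{-1}|_k\le C^{k+1}$ for $k\le m$, by induction. Solve the equation for $\partial_n^2u$, and adjoin the identities
$$\theta\partial_n\partial_{t_i}u=\theta\partial_{t_i}\partial_nu,\qquad\theta\partial_n\frac{u}{\lambda(x)}=\frac{\theta}{\lambda(x)}\partial_nu .$$
This is a system of the form (5.1). By (2.1) and $\theta\le\lambda(x)\le1$, its coefficients satisfy the hypothesis of Lemma 5.1 with $K$ independent of $x$ and $m$. At $x$ we also have
$$\sum_{k<m}|R|_k\le C^m\Big(\sum_{k\le m}|G|_k+\vartheta\sum_{k<m}\big(|f|_k+|g|_k\big)\Big).$$
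Apply Lemma 5.1, multiply by $\omega(x)$, and take $L^2$ norms in $x$. Since $\vartheta\le\lambda\le\mu$, Step 3 gives (2.5). ∎

## 7. Proof of Theorem 2

**Cases (a) and (b).** In case (a) put $a=0$. For $u\in E_\omega$ let $z=\omega u\in V$ and $\phi=\omega^2u\in E_{1/\omega}$. Then
$$\omega\nabla u=\nabla z-z\otimes\frac{\nabla\omega}{\omega},\qquad \omega^{-1}\nabla\phi=\nabla z+z\otimes\frac{\nabla\omega}\omega .$$
With $q=\|z\otimes\nabla\omega/\omega\|_{L^2}$, it follows that
$$|\mathfrak a(u,\phi)-\mathfrak a(z,z)|\le\|A\|_\infty\big(2q\|z\|_{H^1}+q^2\big).$$
Moreover $q\le C_H|a|\,\|z\|_{H^1}+C\|z/\mu\|_{L^2}$, where $C_H$ is the Hardy constant. The first term is absent in case (a).

By (2.2) and Young's inequality, there is $\eta>0$, depending only on $c$, $C_H$ and $\|A\|_\infty$, such that for $|a|<\eta$
$$\operatorname{Re}\mathfrak a(u,\phi)\ge\tfrac c2\|z\|_{H^1}^2-C\|z/\mu\|^2_{L^2}.$$
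In both cases, $\|u\|_{E_\omega}+\|\phi\|_{E_{1/\omega}}\le C(\|z\|_{H^1}+\|z/\mu\|_{L^2})$. Therefore
$$\|z\|_{H^1}+\|u\|_{E_\omega}\le C\big(\|Pu\|_{E_{1/\omega}^*}+\|z/\mu\|_{L^2}\big),\tag{7.1}$$
which proves (2.6).

Cutting along finitely many hyperplanes shows that, up to a null set, $\Omega$ is a finite union of open convex polytopes contained in $\Omega$. Hence $W^{1,1}(\Omega)\subset L^{d/(d-1)}(\Omega)$. If $z$ vanishes outside a ball of radius $r$, then
$$\|z\|_{L^2}^2\le Cr\,\big\||z|^2\big\|_{L^{d/(d-1)}}\le Cr\,\|z\|_{L^2}\|z\|_{H^1}.$$
For the ball $B(x_0,\epsilon\mu(x_0))$ this gives $\|z/\mu\|_{L^2}\le C\epsilon\|z\|_{H^1}$. For small $\epsilon$ the last term of (7.1) can be absorbed, and (2.4) follows.

**Case (c)** follows from the next lemma, which we also use in Section 8. ∎

**Lemma 7.1.** *Let $X$ be a Hilbert space of functions on $\Omega$ whose scalar product is the integral of a pointwise semidefinite Hermitian form in the functions and some of their derivatives. Let $T:X\to X'$ be a bounded operator into a Hilbert space, with finite-dimensional kernel and closed range. Then there are $r,C>0$ such that $\|w\|\le C\|Tw\|$ for every $w$ vanishing outside a ball of radius $r$.*

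*Proof.* Let $\psi_i$ be an orthonormal basis of $\ker T$. Then $\|w\|\le C\|Tw\|+\sum_i|(w,\psi_i)|$. If $w$ vanishes outside $B$, then $|(w,\psi_i)|$ is at most $\|w\|$ times the norm of $\psi_i$ over $B$. That norm tends to $0$ with the radius of $B$, uniformly in the centre. ∎

## 8. Proof of Theorem 3

Here $\lambda=\mu=1$. In all three cases $W$ is smooth in the cells, by classical interior regularity; for (B) see [Ga, Chapter IX]. By Lemma 4.2, $s\mapsto h\circ\Phi_s$ is real analytic with values in $L^\infty$ for every regular $h$.

**Step 1: $s\mapsto W\circ\Phi_s$ is analytic with values in $L^2$.** In each case the transported solution $U_s$ lies in a Hilbert space $X$ and satisfies an equation $\mathcal N(s,U_s)=0$. We check that $\mathcal N$ is analytic and that $T=D_U\mathcal N(0,U_0)$ is Fredholm. The operator $T$ does not depend on the ball $B$.

(A) Take $X=V$, $U_s=u\circ\Phi_s$ and $\mathcal N(s,U)=P_sU-\ell_s$. Then $T=P$ is Fredholm by (2.2) and Rellich's theorem, which applies on each convex piece of $\Omega$.

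(B) Take $X=(H^1_0)^3\times L^2$ and $U_s=(u,p)\circ\Phi_s$. Write $\nabla_s=Q_s\nabla$. The two components of $\mathcal N(s,w,q)\in(H^{-1})^3\times L^2$ are
$$\phi\mapsto\int j_s\Big(\nabla_sw:\nabla_s\phi+(w\cdot\nabla_s)w\cdot\phi-q\,\nabla_s\cdot\phi-(f\circ\Phi_s)\cdot\phi\Big)\qquad\text{and}\qquad\nabla_s\cdot w .$$
This map is analytic because $H^1\subset L^4$. The Stokes operator is Fredholm between these spaces on a bounded Lipschitz domain [Ga, Chapters III–IV]. The operator $T$ differs from it by the form
$$(w,\phi)\mapsto\int(w\cdot\nabla)u\cdot\phi-(u\cdot\nabla)\phi\cdot w .$$
This form is bounded by $C\|w\|_{L^4}\|\phi\|_{H^1}$, so it defines a compact operator.

(C) Take $X=H_0(\operatorname{curl})\times H(\operatorname{curl})$ and $U_s=(\mathbf E_s,\mathbf H_s)$, where $\mathbf E_s=Q_s^{-1}(\mathbf E\circ\Phi_s)$ and likewise for $\mathbf H$. This is the pull-back of 1-forms by a bi-Lipschitz map. It preserves $X$, and
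$$\operatorname{curl}\mathbf E_s=j_sQ_s^T(\operatorname{curl}\mathbf E)\circ\Phi_s;$$
see [Pi]. So $U_s$ solves Maxwell's equations with coefficients $j_sQ_s^T(\gamma_i\circ\Phi_s)Q_s$ and current $j_sQ_s^T(\mathbf J\circ\Phi_s)$. These equations define an analytic map $\mathcal N$ with values in $(L^2)^6$.

The operator $(\mathbf E,\mathbf H)\mapsto(i\gamma_1^{-1}\operatorname{curl}\mathbf H,-i\gamma_2^{-1}\operatorname{curl}\mathbf E)$, with domain $X$, is self-adjoint in $L^2$ weighted by $(\gamma_1,\gamma_2)$. By the Maxwell compactness theorem [We, Pi], it has compact resolvent on the orthogonal complement of its kernel. Since $\kappa\ne0$, $T$ is Fredholm.

Now take $r\le\frac14$ as in Lemma 7.1, and let $B$ have radius $r$. Let $X_B\subset X$ consist of the elements vanishing outside $B$, and let $L$ be a bounded left inverse of $T|_{X_B}$. The analytic implicit function theorem applies at $(0,0)$ to
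$$L\,\mathcal N(s,U_0+w)=0,\qquad w\in X_B .$$
The element $w=U_s-U_0\in X_B$ solves this equation. It tends to $0$ in $X$ as $s\to0$, by the transformation formulas and the strong continuity of composition. By local uniqueness it is the analytic solution.

So $U_s$ is analytic near $0$ with values in $X$. Hence $W\circ\Phi_s$ is analytic with values in $L^2$. In case (B), $u\circ\Phi_s$ is also analytic with values in $H^1\subset L^6$. Cover $\overline\Omega$ by finitely many balls $B'$ and use (4.2). We obtain
$$\big\|\vartheta^{-a}|W|_k^\sigma\big\|_{L^2}\le C^{k+1}\qquad(k\ge0)\tag{8.1}$$
for $a=0$. In case (B) we also obtain
$$\big\||u|_k^\sigma\big\|_{L^6}\le C^{k+1}.\tag{8.2}$$

**Step 2: positive $a$.** Let $\vartheta^{-b}W\in L^2$ with $b>a>0$. Choose $\beta\in(a/b,1)$, and put $\Omega_j=\{x\in\Omega:2^{-j-1}<\vartheta\le2^{-j}\}$ for $j\ge0$.

The map $s\mapsto W\circ\Phi_s$ extends to a bounded holomorphic $L^2$-valued function $\mathcal W$ on a complex ball $|s|<3r_1$. For real $s$ in this ball, $\|\mathcal W(s)\|_{L^2(\Omega_j)}\le C2^{-jb}$.

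Take real $s,t$ with $|s|<r_1$ and $|t|=1$. The function $\zeta\mapsto\log\|\mathcal W(s+\zeta t)\|_{L^2(\Omega_j)}$ is subharmonic. Apply the two-constants theorem on the half-disc $\{|\zeta|<r_1,\ \operatorname{Im}\zeta>0\}$. The harmonic measure of the diameter at $\zeta=iy$ tends to $1$ as $y\to0$. Hence
$$\|\mathcal W\|_{L^2(\Omega_j)}\le C2^{-jb\beta}$$
on a complex neighbourhood of $0$ independent of $j$.

Cauchy's estimates give $[W\circ\Phi_s]_k\le C^{k+1}2^{-jb\beta}$ in $L^2(\Omega_j)$. Apply (4.2) on $B'\cap\Omega_j$, multiply by $2^{ja}$, and sum over $j$ and over the balls. Since $b\beta>a$, this proves (8.1).

**Step 3: cases (A) and (C).** Suppose that at each point of a cell $W$ satisfies a system (5.1) with $|M_i|_k+|R|_k\le C^{k+1}$. Since $\Sigma$ has codimension at least two, $\vartheta^{-a}\in L^2$ for $a<1$. Lemma 5.1 and (8.1) then prove the theorem.

In case (A), such a system was constructed in Section 6, Step 4.

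In case (C), the two curl equations express the tangential components of $\partial_n\mathbf E$ and $\partial_n\mathbf H$ through tangential derivatives, the fields and $\mathbf J$. The normal components are then given by
$$i\kappa\operatorname{div}(\gamma_1\mathbf E)=\operatorname{div}\mathbf J,\qquad\operatorname{div}(\gamma_2\mathbf H)=0,$$
because $n\cdot\gamma_in\ge c$. The required bounds follow from (2.1).

**Step 4: case (B).** Fix $x$ and use the frame of Section 5, with indices $1,2,n$. Besides $\partial_n\partial_iu=\partial_i\partial_nu$, we have, for $i=1,2$,
$$\begin{aligned}
\partial_n^2u_n&=-\partial_1\partial_nu_1-\partial_2\partial_nu_2,\\
\partial_n^2u_i&=-(\partial_1^2+\partial_2^2)u_i+\partial_ip+u\cdot\nabla u_i-f_i,\\
\partial_np&=(\partial_1^2+\partial_2^2)u_n-\partial_1\partial_nu_1-\partial_2\partial_nu_2-u\cdot\nabla u_n+f_n .
\end{aligned}$$
This is a system (5.1) in which $M_1,M_2$ are constant, $M_0$ is $\theta$ times an affine function of $u$, and $R$ is linear in $\theta f$. By Step 3 it suffices to prove
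$$\theta\,|u|_k(x)\le C^{k+1}.\tag{8.3}$$

The rescaled vector $\widehat W=(\theta u,\theta^2\nabla u,\theta^2p)$ satisfies
$$\theta\partial_n\widehat W=\sum_{i=1}^2M_i\,\theta\partial_i\widehat W+\Pi(\widehat W)+M'\theta^3f .\tag{8.4}$$
Here $M'$ is a constant matrix. The map $\Pi$ is a fixed quadratic polynomial whose nonlinear terms are the components of $(\theta u)\cdot(\theta^2\nabla u)$.

*Tangential derivatives.* Orient $n$ away from the plane of $\Gamma$, choosing either sign if $x$ lies in that plane. Let
$$\mathcal Q=\{x+y_1t_1+y_2t_2+y_3n:\ 0<y_i<c_1\theta\},$$
with $c_1$ small and independent of $x$. By Lemma 3.2(iii), $\mathcal Q$ meets no closed facet, so it lies in the cell of $x$. By Lemma 3.2(i) and the Lipschitz continuity of $\sigma_v$, we have $\sigma_v\ge c\rho_v(x)$ on $\mathcal Q$ for all $v\parallel\Gamma$.

Write $h\in\mathcal A^q$ if
$$|\mathcal Q|^{-1/q}\,\|\partial_{\xi_1}\cdots\partial_{\xi_k}h\|_{L^q(\mathcal Q)}\le C^{k+1}k!\qquad(k\ge0,\ \xi_i\in\mathcal T),$$
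with $C$ independent of $x$. We have $|\mathcal Q|=c_1^3\theta^3$ and $\theta\le1$. So (8.1) gives $\theta^2\nabla u,\ \theta^2p\in\mathcal A^2$, and (8.2) gives $\theta u\in\mathcal A^6\subset\mathcal A^2$. Also $f\in\mathcal A^\infty$.

On the unit cube, the fundamental theorem of calculus in each variable gives $\sup|h|\le\sum_{\alpha\in\{0,1\}^3}\|\partial^\alpha h\|_{L^2}$. Rescaling, and using $\theta t_i\in\mathcal T$, we get
$$h,\ \theta\partial_nh\in\mathcal A^2\quad\Longrightarrow\quad h\in\mathcal A^\infty .$$
Thus $\theta u\in\mathcal A^\infty$. Then (8.4) and Leibniz' rule give $\theta\partial_n\widehat W\in\mathcal A^2$. Hence $\widehat W\in\mathcal A^\infty$, and by continuity these bounds hold at $x$.

*All derivatives.* Choose $\xi_1,\xi_2\in\mathcal T$ such that $|\xi_1\times\xi_2|$ is at least half its supremum. By Cramer's rule, each element of $\mathcal T$ is a combination of $\xi_1,\xi_2$ with coefficients of modulus at most $2$.

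In the coordinates $y\mapsto x+y_1\xi_1+y_2\xi_2+y_3\theta n$, equation (8.4) is a Cauchy–Kovalevskaya system solved for $\partial_{y_3}\widehat W$. Its matrices are constant and bounded, and its nonlinearity is fixed. The Taylor coefficients of order $k$ at $0$ of the source term, and of $\widehat W|_{y_3=0}$, are bounded by $C^{k+1}$.

The Taylor series of $\widehat W$ is the unique formal solution of this Cauchy problem. A single majorant problem serves for all $x$, and it has a convergent solution by the Cauchy–Kovalevskaya theorem. So all Taylor coefficients of $\widehat W$ of order $k$ are bounded by $C^{k+1}$, uniformly in $x$. By $(*)$, $|\widehat W|_k(x)\le C^{k+1}$. This proves (8.3), and with it Theorem 3. ∎

## 9. A restriction on the weight is necessary

The isotropic estimate (1.1) holds for all $a$, but the anisotropic one does not. Consider the Dirichlet Laplacian on a polyhedron in $\mathbb R^3$ with an edge of opening $\pi/\nu$. Let $Z$ be the set of vertices, $\Lambda=\Sigma$, and $\omega=\vartheta^{-a}$ with $a<-\nu$.

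In cylindrical coordinates near an interior point of the edge, put
$$u_t=\chi_1(r)\chi_2(z)\,e^{itz}K_\nu(tr)\sin\nu\varphi .$$
Here $K_\nu$ is the modified Bessel function, and $\chi_1,\chi_2$ are smooth cut-offs with small support, equal to $1$ near $0$. Without the cut-offs this function is harmonic. Since $K_\nu(r)\sim cr^{-\nu}$ at $0$ and $a<-\nu$, we have $u_t\in E_\omega$.

Up to terms that are exponentially small as $t\to\infty$,
$$g_t:=-\Delta u_t=-\chi_1\,(2it\chi_2'+\chi_2'')\,e^{itz}K_\nu(tr)\sin\nu\varphi .$$
Substituting $r\mapsto r/t$ gives
$$\|u_t\|_{E_\omega}+\|g_t\|_{1,\vartheta\omega}\le Ct^{a},\qquad \|u_t\|_{1,\omega/\vartheta}\ge c\,\|r^{-a-1}\partial_zu_t\|_{L^2}\ge c\,t^{a+1}$$
for large $t$. So (2.5) fails already for $m=1$, and the admissibility hypothesis cannot be dropped.
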